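# Second class particles determine the corner growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romik and Śniady showed that a Plancherel-random infinite Young tableau is encoded by the directions of its successive jeu de taquin paths, and that these directions are independent. We prove the corresponding theorem for the corner growth model with exponential weights, that is, for the TASEP with step initial condition. The RSK correspondence extends this model to a sequence of layers, each with its own forest of competition interfaces. To every tree we attach its asymptotic direction and a second number, its height. The resulting point sets are independent Poisson processes, with intensity $k$ in layer $k$, and the weights are recovered from them by an explicit minimization. In particular, the second class particles of the successive layers have independent uniform speeds. We also show that, for general i.i.d. weights with positive density at zero, the deep layers converge to Plancherel growth. The isomorphism survives in this limit, where it identifies piecewise-linear rowmotion with a Bernoulli shift.

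## 1. Introduction

### 1.1. Overview: from an analogy to an isomorphism

Romik and Śniady (2015) proved two kinds of results about Plancherel growth. The first is that its jeu de taquin path, which is the trajectory of a second class particle, has a random asymptotic direction. The second is an isomorphism theorem: iterating jeu de taquin produces independent directions, and these determine the whole process.

Their work was guided by an analogy with the Totally Asymmetric Simple Exclusion Process (TASEP). The analogy covers only the first result, whose TASEP version is due to Ferrari and Kipnis (1995), Mountford and Guiol (2005) and Ferrari and Pimentel (2005). Two questions remain. Is there an isomorphism theorem for the TASEP? And why should the two models resemble each other at all?

This paper answers both. Jeu de taquin does not preserve the law of the TASEP, so we iterate a different operation: passing from one row of the Robinson–Schensted–Knuth (RSK) shape to the next. The second class particles of the resulting layers turn the TASEP into a family of independent Poisson processes. Plancherel growth appears as the layer of infinite depth.

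### 1.2. Basic definitions

#### 1.2.1. Weights and tableaux

A *box* is a point $x=(M,N)\in\mathbb N^2$, and its *level* is $|x|=M+N-1$. We write $\mathbf 1=(1,1)$, $e_1=(1,0)$ and $e_2=(0,1)$.

Given real weights $w$ on the boxes, let $L(x,y)$ be the largest total weight of an up-right path from $x$ to $y$, both endpoints included. The function $T=L(\mathbf 1,\cdot)$ satisfies

$$T(x)=w(x)+\max\{T(x-e_1),\,T(x-e_2)\},\tag{1}$$

where points outside $\mathbb N^2$ are omitted and an empty maximum is $0$. Every real function $T$ on $\mathbb N^2$ arises in this way from a unique $w$, which we call the *weights of $T$*. If the weights are positive, then $T$ increases along rows and columns and we call it a *tableau*. It records the growth of the Young diagram $\lambda(t)=\{x:T(x)\le t\}$.

Two random tableaux will concern us.

- The *corner growth tableau* has independent exponential weights of mean $1$.
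- The *Plancherel tableau* records the Plancherel growth process, run at the jump times of an independent Poisson process of rate $1$.

#### 1.2.2. The sliding forest

We say that $T$ *has no ties* if $T(x+e_1)\ne T(x+e_2)$ for all $x$. Let $x^+$ then be the one of these two neighbors with the smaller entry. The sequence $x,x^+,x^{++},\dots$ is the *sliding path* from $x$. Boxes whose sliding paths merge form a *tree*.

The sliding path from $\mathbf 1$ is the jeu de taquin path. For the corner growth tableau it is the competition interface of Ferrari and Pimentel. The other sliding paths are the interfaces between the remaining branches of the tree of geodesics from $\mathbf 1$.

#### 1.2.3. Layers

Let $RT$ be the function whose weights are

$$w'(x)=\min\{T(x+e_1),\,T(x+e_2)\}-T(x).\tag{2}$$

If $T$ is a tableau, so is $RT$. The *layers* of $T$ are $T_k=R^{k-1}T$, for $k\ge1$.

The map $R$ has two standard interpretations, neither of which is needed in the proofs. It is the local rule of RSK, so $T_k(M,N)$ is the length of row $k$ in the RSK shape of the $(M+k-1)\times(N+k-1)$ corner of $w$. It is also, up to the order of the toggles, the piecewise-linear rowmotion of Einstein and Propp (2021).

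#### 1.2.4. Directions and heights

A *scale* is a function $a(M,N)=F(\arctan(N/M))$, where $F:[0,\pi/2]\to[0,1]$ is an increasing homeomorphism. A path $(x_n)$ has *direction* $z$ if $a(x_n)\to z$. For the corner growth tableau and its layers we use

$$a(M,N)=\frac{\sqrt N}{\sqrt M+\sqrt N}.\tag{3}$$

For the Plancherel tableau, $F$ is the distribution function of the asymptotic angle of the jeu de taquin path. Romik and Śniady (2015, Theorem 1.1) proved that this angle exists almost surely and computed its law from the semicircle law. Their formula shows that $F$ is continuous and strictly increasing.

The *gap* of a tableau $T$ at $x$ is

$$\gamma(x)=T(x^+)-RT(x).$$

It is positive and nonincreasing along sliding paths (Lemma 2.1). Its limit along a sliding path depends only on the tree, and we call it the *height* of the tree. When all sliding paths have directions, we put

$$\mathcal P(T)=\{(\text{direction},\ \text{height})\text{ of the trees of }T\}.$$

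#### 1.2.5. Interlacing arrays

Let $P_1,P_2,\dots$ be sets of points $(z,g)\in(0,1)\times[0,\infty)$. We call these sets *lines*, and we call $z$ and $g$ the *position* and *height* of the point. An *$(M,N)$-array* is a choice of points $(z_{ij},g_{ij})\in P_{i+j-1}$, for $1\le i\le M$ and $1\le j\le N$, such that

$$z_{i,j+1}<z_{ij}<z_{i+1,j}\tag{4}$$

whenever the indices are in range. Its *cost* is $\sum g_{ij}$.

### 1.3. The main results

#### 1.3.1. The trees form Poisson processes

**Theorem 1.1** (Poisson structure of the interfaces). *Let $T_1,T_2,\dots$ be the layers of the corner growth tableau. Almost surely, in every layer there are no ties, every sliding path has a direction, and paths with the same direction merge. The sets*

$$\mathcal P(T_1),\ \mathcal P(T_2),\ \dots$$

*are independent Poisson processes on $(0,1)\times(0,\infty)$, and $\mathcal P(T_k)$ has intensity $k\,dz\,dg$. The tree of $T_k$ containing $\mathbf 1$ is the lowest one, and its height is $T_k(\mathbf 1)$.*

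Already for $k=1$ this gives the joint law of the directions of all the interfaces: listed by increasing height, they are independent and uniform.

Each layer also defines a particle system with a second class particle; see Section 7. The first of these systems is the TASEP.

**Corollary 1.2** (Independent speeds). *Let $X_k(t)$ be the location of the second class particle in layer $k$. The limits $\lim_{t\to\infty}X_k(t)/t$, for $k\ge1$, exist almost surely. They are independent and uniform on $[-1,1]$.*

The case $k=1$ is the theorem of Mountford and Guiol.

#### 1.3.2. The inverse map

**Theorem 1.3** (Isomorphism). *Let $w$ be the weights of the corner growth tableau. Almost surely, for all $M$ and $N$,*

$$\sum_{i\le M,\ j\le N}w(i,j)=\text{the minimal cost of an }(M,N)\text{-array in the lines }\mathcal P(T_1),\mathcal P(T_2),\dots\tag{5}$$

*Hence $w\mapsto(\mathcal P(T_k))_{k\ge1}$ is an isomorphism of probability spaces between i.i.d. exponential weights and independent Poisson processes of intensities $1,2,3,\dots$.*

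For example, $w(1,1)+w(2,1)$ is the least value of $g+g'$ over $(z,g)\in\mathcal P(T_1)$ and $(z',g')\in\mathcal P(T_2)$ with $z<z'$. Each weight is determined by finitely many of the lines.

#### 1.3.3. Plancherel growth as the deepest layer

The next result does not require exponential weights.

**Theorem 1.4** (Universality of the deep layers). *Let $T$ have i.i.d. nonnegative weights with $\operatorname{Prob}(w(\mathbf 1)\le\varepsilon)/\varepsilon\to1$ as $\varepsilon\downarrow0$. Then $kT_k$ converges to the Plancherel tableau as $k\to\infty$, in the sense of finite-dimensional distributions.*

#### 1.3.4. The rowmotion dynamical system

**Theorem 1.5** (Rowmotion is a Bernoulli shift). *The map $R$ preserves the law of the Plancherel tableau $T$. The sets $\mathcal P(R^{k-1}T)$, for $k\ge1$, are almost surely well defined, and they are independent Poisson processes of intensity $dz\,dg$. Formula (5) recovers the weights of $T$ from them. Thus $T\mapsto(\mathcal P(R^{k-1}T))_{k\ge1}$ is an isomorphism between $R$ and the shift on an i.i.d. sequence of Poisson processes.*

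The TASEP and Plancherel growth are therefore the same function of a sequence of Poisson processes, and the same geometric procedure inverts that function. They differ only in the intensities, which are $1,2,3,\dots$ in one case and $1,1,1,\dots$ in the other.

### 1.4. Earlier work

The sliding forest of a Plancherel tableau was studied by Romik and Śniady (2026). They matched its trees with the inputs of RSK and ordered the trees by their lifetimes under jeu de taquin. Our heights are different marks, and the second tableau $RT$ is what defines them.

For exponential weights, the directions of competition interfaces were identified with the jumps of the Busemann process by Janjigian, Rassoul-Agha and Seppäläinen (2023). Fan and Seppäläinen (2020) described that process on a single edge by a marked Poisson process. Bates, Emrah, Martin, Seppäläinen and Sorensen (2025) expressed its finite-dimensional distributions through finite inhomogeneous environments, using a permutation invariance derived from Burke's property. Our Proposition 3.1 is a continuum relative of their result, and the second word in its proof is close to their environment. The main new assertion here is that the Poisson processes are functions of the weights and can be read off from the trees.

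Dauvergne and Virág (2024) obtained an almost sure RSK bijection for the directed landscape. Its independent coordinates are multi-path Busemann functions. A connection between increasing subsequences and the hard edge of Laguerre ensembles, which Theorem 1.4 reflects, appears in Borodin and Forrester (2003).

We also borrow two algebraic tools. The treatment of RSK through tropicalized minors follows Noumi and Yamada (2004). The braid move of Section 3 is Lusztig's transition map; see Berenstein, Fomin and Zelevinsky (1996).

### 1.5. Overview of the paper

We construct the inverse map first. Section 2 is deterministic. It builds tableaux from lines and gives a criterion for the lines to be recoverable from the trees. Section 3 shows that Poisson lines of intensities $1,2,3,\dots$ produce exponential weights. Section 4 verifies the criterion and proves Theorems 1.1 and 1.3. Sections 5 and 6 prove Theorems 1.4 and 1.5. Section 7 treats the particle systems, and Section 8 lists what is left open.

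### 1.6. Notation

We write $x_1$ for the first coordinate of a box $x$. The number of standard tableaux of shape $\lambda$ is $f^\lambda$, and the number of boxes that can be added to $\lambda$ is $c(\lambda)$. Any scale is strictly decreasing in $x_1$ on each level. The difference between its values at adjacent boxes of a level tends to $0$ uniformly as the level grows.

## 2. Elementary properties of lines and their tableaux

### 2.1. Sliding paths are geodesics

**Lemma 2.1.** *Let $B$ be a real function on $\mathbb N^2$. Let $w'$ be the weights of $RB$, and let $L'$ be their passage times. For $x\le y$,*

$$B(y)+w'(y)-B(x)\ge L'(x,y).$$

*If $B$ has no ties, equality holds exactly when $y$ lies on the sliding path from $x$. The gap $\gamma=B+w'-RB$ is nonincreasing along sliding paths, and its minimum on every level is $B(\mathbf 1)$.*

*Proof.* A step $u\to v$ of an up-right path satisfies $B(v)-B(u)\ge w'(u)$, with equality exactly when $v$ is a neighbor with the smallest entry. Summing along paths gives the inequality and the equality case. Taking $x=\mathbf 1$ gives the minimum of the gap. Finally,

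$$\gamma(u^+)-\gamma(u)=w'(u^+)-\bigl(RB(u^+)-RB(u)\bigr)\le0$$

by (1). ∎

### 2.2. The recurrence for minimal costs

A *line system* is a sequence of lines with three properties:

- each line has finitely many points below any given height;
- two points on the same line, or on consecutive lines, have different positions;
- for every $k$, the lines $(P_k,P_{k+1},\dots)$ contain arrays of all sizes.

The system is *generic* if the heights of all its points are linearly independent over $\mathbb Q$. It is *dense* if every line has a point above every subinterval of $(0,1)$. Independent homogeneous Poisson processes almost surely form a generic dense line system.

Let $U_k(M,N)$ be the minimal cost of an $(M,N)$-array in $(P_k,P_{k+1},\dots)$. Put $U_k(M,N)=0$ if $M=0$ or $N=0$.

By (4), the points that an array takes from one line are distinct and appear in a prescribed order. An array is therefore determined by its set of points, and in a generic system the optimal array is unique. We call its corner point the *label* $p_k(x)\in P_k$ of the box $x=(M,N)$. The position of the label is denoted by $Z_k(x)$.

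**Lemma 2.2.** *For every line system and all $k,M,N\ge1$,*

$$\begin{aligned}U_k(M,N)+U_{k+1}(M,N)=\min\{&U_k(M+1,N)+U_{k+1}(M-1,N),\\ &U_k(M,N+1)+U_{k+1}(M,N-1)\}.\end{aligned}\tag{6}$$

*If the system is generic, exactly one term attains the minimum. If it is the first, then $p_k(M+1,N)=p_k(M,N)$. If it is the second, then $p_k(M,N+1)=p_k(M,N)$.*

*Proof.* Discard the lines that do not occur in (6), and all points higher than the largest of the six costs. This changes none of the six costs. Fix $0<q<1$. To each remaining point $(z,g)\in P_m$ attach the matrix $I+q^gE_{m,m+1}$, and multiply these matrices in order of increasing position. Factors with equal positions commute.

Let $\tau_k(M,N)$ be the minor of the product with rows $k,\dots,k+N-1$ and columns $k+M,\dots,k+M+N-1$. It equals $1$ if $M=0$ or $N=0$. By the Lindström–Gessel–Viennot lemma it is a sum over families of $N$ disjoint paths. The path from row $k+j-1$ climbs through $M$ points with positions $z_{1j}<\dots<z_{Mj}$, taken from the lines $k+j-1,\dots,k+j+M-2$. It avoids the next path exactly when $z_{i,j+1}<z_{ij}$ for all $i$. Hence $\tau_k(M,N)$ is the sum of $q^{\mathrm{cost}}$ over $(M,N)$-arrays.

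The Desnanot–Jacobi identity, applied to the minor $\tau_k(M,N+1)$, reads

$$\begin{aligned}\tau_k(M,N)\,\tau_{k+1}(M,N)={}&\tau_k(M+1,N)\,\tau_{k+1}(M-1,N)\\&+\tau_k(M,N+1)\,\tau_{k+1}(M,N-1).\end{aligned}$$

All coefficients are nonnegative, so comparing the lowest powers of $q$ gives (6).

In a generic system the lowest power on the left has coefficient $1$, so it occurs in only one product on the right. The two pairs of optimal arrays then have equal total cost. By linear independence they use the same multiset of points. Each pair contains exactly one point of line $k$, and this is the label. ∎

Define

$$T_k(x)=U_k(x)-U_{k+1}(x-\mathbf 1),$$

$$w_k(M,N)=U_k(M,N)-U_k(M-1,N)-U_k(M,N-1)+U_k(M-1,N-1).$$

Thus $U_k(M,N)$ is the sum of $w_k$ over the $M\times N$ rectangle. The next lemma shows that this notation agrees with that of Section 1.

**Lemma 2.3.** *The weights of $T_k$ are $w_k$, and $T_{k+1}=RT_k$. If the system is generic, then $T_k$ has no ties and $p_k$ is constant along its sliding paths.*

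*Proof.* Equation (1) is immediate in the first row and column. For $M,N\ge2$, equation (6) at $(M-1,N-1)$ gives

$$\begin{aligned}\max\{T_k(M-1,N),T_k(M,N-1)\}={}&U_k(M-1,N)+U_k(M,N-1)\\&-U_k(M-1,N-1)-U_{k+1}(M-1,N-1).\end{aligned}$$

Adding $w_k(M,N)$ yields $T_k(M,N)$.

Next, subtract $U_{k+1}(M-1,N)+U_{k+1}(M,N-1)$ from both sides of (6). The two terms in the minimum become $T_k(x+e_1)$ and $T_k(x+e_2)$, and the left side becomes $T_k(x)+w_{k+1}(x)$. This is (2). The remaining claims follow from Lemma 2.2. ∎

### 2.3. Lines with a single point

For the rest of this section the system is generic and dense. We call $z\in(0,1)$ *admissible for line $k$* if it is not the position of a point of $P_k$.

For such $z$, let $B^z_k$ be the first function $T_1$ of the line system

$$(\{(z,0)\},\,P_k,\,P_{k+1},\dots).$$

Changing the height of the new point only adds a constant to $B^z_k$, so the generic case of Lemma 2.3 applies. Thus $B^z_k$ has no ties, $B^z_k(\mathbf 1)=0$, and $RB^z_k=T_k$. Let $\Gamma^z_k$ be the sliding path of $B^z_k$ from $\mathbf 1$. By Lemma 2.1, the function

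$$D^z_k=B^z_k+w_k-T_k$$

is nonnegative and vanishes exactly on $\Gamma^z_k$.

Minimizing over the corner point of an array last, we obtain

$$T_k(x)=\min_{(z,g)\in P_k}\bigl[g+B^z_{k+1}(x)\bigr],\qquad\gamma_k(x)=\min_{(z,g)\in P_k}\bigl[g+D^z_{k+1}(x)\bigr].\tag{7}$$

Here $\gamma_k$ is the gap of $T_k$, and both minima are attained at $p_k(x)$. We record three consequences.

**(a)** If $(z,g)\in P_k$ and $x\in\Gamma^z_{k+1}$, then $p_k(x)$ has height at most $g$. Indeed, its height is at most $\gamma_k(x)$, and $\gamma_k(x)\le g$.

**(b)** If $p_k(x)=(z,g)$, then $T_k$ and $B^z_{k+1}$ have the same sliding path from $x$. Indeed, the label is constant along the sliding path of $T_k$, so $T_k=g+B^z_{k+1}$ on it. A step $u\to u^+$ of that path therefore increases $B^z_{k+1}$ by $w_{k+1}(u)$, which is the least possible amount.

**(c)** The label $p_k(\mathbf 1)$ is the lowest point of $P_k$, and its height is $T_k(\mathbf 1)$. Let $z_k^*$ be its position. By (b), the sliding path of $T_k$ from $\mathbf 1$ is $\Gamma^{z^*_k}_{k+1}$, and $Z_k=z_k^*$ on it.

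### 2.4. Monotonicity

The position of the label of a box tells us on which side of $\Gamma^z_k$ the box lies.

**Lemma 2.4.** *Let $z$ be admissible for line $k$, and let $x$ be a box. Let $y$ be the box of $\Gamma^z_k$ with $|y|=|x|$, and let $y^+$ be the next box of that path. Then $Z_k(x)<z$ if and only if $x_1\ge y^+_1$. In particular, for every scale $a$,*

$$Z_k(x)<z\ \Longrightarrow\ a(x)\le a(y),\qquad Z_k(x)>z\ \Longrightarrow\ a(x)\ge a(y).\tag{8}$$

*Proof.* Put $B=B^z_k$. Since $B$ has no ties, each box is joined to $\mathbf 1$ by a unique path that is optimal for the weights of $B$. This path is traced backward by always moving to the lower or left neighbor with the larger entry. Call a box *right* if this path passes through $(2,1)$.

We claim that, for $u\in\Gamma^z_k$, the right boxes of level $|u|+1$ are those with first coordinate greater than $u_1$. This is clear for $u=\mathbf 1$. Assume it for $u$. On level $|u|+2$, the only box whose two predecessors have different types is $u+\mathbf 1$. If $u^+=u+e_1$, then $u+\mathbf 1$ takes the type of $u+e_2$ and is not right. If $u^+=u+e_2$, it takes the type of $u+e_1$ and is right. In both cases the claim holds for $u^+$.

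Applying the claim to $u=y^+$ shows that $x+\mathbf 1$ is right if and only if $x_1\ge y_1^+$.

Now raise by a small $\varepsilon>0$ all points of $P_k$ with position greater than $z$. We compute the change in $B(x+\mathbf 1)$ in two ways. Let $U^z$ denote the minimal costs in the system that defines $B$.

An $(M,N)$-array in that system uses one raised point if $M\ge2$, and none if $M=1$. So $U^z(M,N)$ increases by $\varepsilon$ exactly when $M\ge2$. Among the weights of $B$, only the one at $(2,1)$ changes, and it increases by $\varepsilon$. Therefore $B(x+\mathbf 1)$ increases by $\varepsilon$ if $x+\mathbf 1$ is right, and is unchanged otherwise.

On the other hand, $B(x+\mathbf 1)=U^z(x+\mathbf 1)-U_k(x)$. The first term increases by $\varepsilon$. The second increases by $\varepsilon$ if $Z_k(x)>z$, and is unchanged if $Z_k(x)<z$. Thus $x+\mathbf 1$ is right if and only if $Z_k(x)<z$.

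Finally, (8) follows from $y_1\le y_1^+\le y_1+1$. ∎

### 2.5. Recovering a line from the trees

Fix a scale $a$. We say that line $k$ is *aligned* if

$$Z_k(x)-a(x)\to0\qquad\text{as }|x|\to\infty.$$

This property plays the role that the asymptotic determinism of RSK insertion plays in Romik and Śniady (2015).

**Lemma 2.5.** *If $\Gamma^z_k$ has direction $z$ for a dense set of admissible $z$, then line $k$ is aligned. Conversely, if line $k$ is aligned, then $\Gamma^z_k$ has direction $z$ for every admissible $z$.*

*Proof.* For the first claim, apply (8) to a finite, arbitrarily fine set of values of $z$.

For the converse, let $y\in\Gamma^z_k$. By Lemma 2.4, the box $y+(1,-1)$ satisfies $Z_k<z$ and the box $y+(-1,1)$ satisfies $Z_k>z$. Alignment then gives $a(y)\le z+o(1)$ and $a(y)\ge z-o(1)$. If one of these boxes does not exist, then $y$ lies in the first row or column, and the corresponding bound is automatic. ∎

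**Proposition 2.6.** *Suppose that lines $k$ and $k+1$ are aligned. If $p_k(x)=(z,g)$, then the sliding path of $T_k$ from $x$ has direction $z$, it merges with $\Gamma^z_{k+1}$, and the gap along it is eventually equal to $g$. Moreover, every point of $P_k$ is a label. Consequently, the trees of $T_k$ have distinct directions and $\mathcal P(T_k)=P_k$.*

*Proof.* Let $\pi$ be the sliding path from $x$. Since $Z_k=z$ on $\pi$ and line $k$ is aligned, $\pi$ has direction $z$. By (b), it is also a sliding path of $B^z_{k+1}$. In this proof we drop the subscript $k+1$ from $B$, $D$ and $\Gamma$.

Suppose that $x$ lies to the left of $\Gamma^z$ on its level; the opposite case is symmetric. Choose $z'>z$, admissible for line $k+1$, so close to $z$ that $B^{z'}=B^z$ on all levels up to $|x|+1$. This is possible because only finitely many points of $P_{k+1}$ are low enough to matter on these levels, and none of them has position $z$.

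The path $\Gamma^{z'}$ agrees with $\Gamma^z$ up to level $|x|$, so on that level it lies to the right of $\pi$. By Lemma 2.5 it has direction $z'>z$, so it eventually lies to the left of $\pi$. The two paths therefore share a box $u$. Writing $L$ for the passage times of $w_{k+1}$, Lemma 2.1 gives

$$\begin{aligned}T_{k+1}(u)&=B^{z'}(u)+w_{k+1}(u)\ \ge\ B^{z'}(x)+L(x,u)\\&=B^z(x)+L(x,u)\ =\ B^z(u)+w_{k+1}(u).\end{aligned}$$

Thus $D^z(u)\le0$, which means that $u\in\Gamma^z$. From $u$ onward $\pi$ follows $\Gamma^z$, and (7) gives $\gamma_k=g$ there.

It follows that boxes with the same label lie in the same tree. Boxes with different labels have sliding paths with different directions.

Finally, let $(z,g)\in P_k$, and let $x$ tend to infinity along $\Gamma^z$. By Lemma 2.5 and the alignment of line $k$, we have $Z_k(x)\to z$. By (a), the label $p_k(x)$ belongs to the finite set of points of $P_k$ of height at most $g$. So $p_k(x)=(z,g)$ eventually. ∎

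## 3. Poisson lines and exponential weights

Our goal in this section is the following identity in law.

**Proposition 3.1.** *If the lines $P_m$ are independent Poisson processes with intensities $m\,dz\,dg$, then the weights $w_1$ are independent and exponential with mean $1$.*

### 3.1. Two preliminary facts

Any nonnegative weights $w$ come from a line system. Place the box $(i,j)$ on line $i+j-1$, with position $i/(i+j)$ and height $w(i,j)$. We call this the *triangular system* of $w$. Line $m$ has $m$ points, and consecutive lines interlace.

In an array of this system that starts from line $1$, the point with indices $(i,j)$ must be a box with first coordinate at least $i$ and second coordinate at least $j$. Since that box has level $i+j-1$, it is $(i,j)$ itself. So $U_1$ consists of the rectangle sums of $w$. By Lemma 2.3, the functions $T_k$ of the triangular system are the layers of the passage time of $w$.

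We also need continuity of the costs and labels.

**Lemma 3.2.** *Suppose that lines $P^{(n)}_m$ converge vaguely on $[0,1]\times[0,\infty)$ to the lines $P_m$ of a generic line system, for $m\le k+|x|-1$. Then the minimal costs converge to $U_k(x)$, and the corner points of optimal arrays converge to $p_k(x)$.*

*Proof.* The inequalities (4) are strict, so the optimal array of the limit is approximated by arrays of the $n$th system. The optimal arrays of the $n$th systems therefore have bounded cost, and they have subsequential limits.

Such a limit consists of points of the limiting lines and satisfies (4) weakly. Points on consecutive lines have different positions, so it satisfies (4) strictly. Its cost is at most $U_k(x)$, so it is the unique optimal array. ∎

By Skorokhod's representation theorem, the lemma also applies to convergence in distribution.

### 3.2. Braid moves

Consider a finite word in the letters $1,2,\dots$, each letter carrying a positive height. We regard it as a collection of lines: an occurrence of the letter $m$ is a point of line $m$, and positions increase along the word. The costs $U_1(M,N)$ are defined as before, with value $\infty$ if there is no array.

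Take wires in slots $1,\dots,n$, with parameters $v_1\ge\dots\ge v_n$. The letter $m$ exchanges the wires in slots $m$ and $m+1$. Let $\sigma$ be the permutation in which two wires cross exactly when their parameters differ. Given a reduced word for $\sigma$, assign independent heights to its letters: the crossing of wires $i<j$ gets an exponential height of rate $v_i-v_j$.

**Lemma 3.3.** *The joint law of the costs $U_1(M,N)$ does not depend on the reduced word.*

*Proof.* Any two reduced words for $\sigma$ are connected by commutations and braid moves [Björner and Brenti (2005), Theorem 3.3.1]. A commutation changes neither the rates nor the arrays.

Consider a block $m,m+1,m$ of consecutive letters, with heights $t_1,t_2,t_3$. Three wires cross in it, so the rates have the form $\alpha,\alpha+\beta,\beta$. After the braid move the letters are $m+1,m,m+1$ and the rates are $\beta,\alpha+\beta,\alpha$. Put $\mu=\min(t_1,t_3)$, and give the new letters the heights

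$$t_1'=t_2+t_3-\mu,\qquad t_2'=\mu,\qquad t_3'=t_1+t_2-\mu.$$

This map is a piecewise-linear involution of the positive orthant with Jacobian $\pm1$. It satisfies

$$\beta t_1'+(\alpha+\beta)t_2'+\alpha t_3'=\alpha t_1+(\alpha+\beta)t_2+\beta t_3.$$

So the new heights have the required law.

Between two points of an array on the same line there is a point of the array on each of the two neighboring lines. An array therefore cannot use two equal letters of the block. The costs depend on the block only through the cheapest ways of spelling $m$, $m+1$, $m(m+1)$ and $(m+1)m$ inside it. These four numbers are unchanged, because

$$\min(t_1,t_3)=t_2',\quad t_2=\min(t_1',t_3'),\quad t_1+t_2=t_2'+t_3',\quad t_2+t_3=t_1'+t_2'.\qquad∎$$

### 3.3. Proof of Proposition 3.1

Fix $\ell$, and let $K\ge\ell$. Use $2\ell+K$ wires, in the following order from slot $1$ upward:

- $\ell$ *fast* wires with parameter $1$;
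- $K$ *middle* wires with parameters $1-i/(K+1)$, for $i=1,\dots,K$;
- $\ell$ *slow* wires with parameter $0$.

The costs $U_1(x)$ with $|x|\le\ell$ involve only the letters $1,\dots,\ell$. We compute them for two reduced words.

*First word.* Move the slow wires down past the middle wires. Then cross the fast wires with the slow wires. Then perform all the remaining crossings.

Only the second stage uses letters at most $\ell$. In that stage the $i$th slow wire meets the $j$th fast wire at the letter $i+j-1$, with rate $1$. This crossing comes after the crossing $(i,j+1)$ and before the crossing $(i+1,j)$. The first $\ell$ lines are thus ordered like those of a triangular system. Hence $U_1(x)$, for $|x|\le\ell$, are the rectangle sums of independent exponential weights of mean $1$.

*Second word.* Take the fast wires from the top one down, and then the middle wires from the bottom one up. Move each of them in turn upward past all the wires with smaller parameters.

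The word consists of $K+\ell$ increasing runs. In every run, each letter $m\le\ell$ occurs at most once and has rate at most $\ell/(K+1)$. The $i$th middle wire starts its run from slot $1$. If $i\le K+1-\ell$, then in this run each letter $m\le\ell$ occurs with rate exactly $m/(K+1)$. This covers all but at most $2\ell$ of the runs.

Give the letters of the $r$th run increasing positions in the interval $\bigl((r-1)/(K+\ell),\,r/(K+\ell)\bigr)$. As $K\to\infty$, the first $\ell$ lines converge in distribution to independent Poisson processes with intensities $1,\dots,\ell$.

By Lemma 3.3, the costs for the second word have the law of the rectangle sums, for every $K$. By Lemma 3.2, they converge in distribution to the costs for the Poisson lines. Since $\ell$ is arbitrary, the proposition follows. ∎

## 4. Asymptotic determinism and the proofs of Theorems 1.1 and 1.3

In this section the lines are as in Proposition 3.1, and $a$ is the scale (3). Thus $T_1$ is a corner growth tableau, and the $T_k$ are its layers.

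### 4.1. The first line

We use the limit shape theorem of Rost (1981) in its uniform form. Put $h(s,t)=(\sqrt s+\sqrt t)^2$, and let $L$ denote the passage times of $w_1$. Then, almost surely,

$$\max\bigl\{|L(u,v)-h(v-u)|:\ u\le v,\ |v|\le n\bigr\}=o(n).\tag{9}$$

This is a standard consequence of the exponential tail bounds in fixed directions [see Johansson (2000)], together with monotonicity and the Borel–Cantelli lemma.

**Lemma 4.1.** *Almost surely, line $1$ is aligned.*

*Proof.* By Lemma 2.5 it suffices to fix $z\in(0,1)$ and show that $\Gamma^z_1$ almost surely has direction $z$.

The number $B^z_1(m,1)$ is the minimal cost of an $(m-1,1)$-array whose positions all exceed $z$. The map

$$(z',g)\mapsto\Bigl(\frac{z'-z}{1-z},\ (1-z)g\Bigr)$$

preserves area and the order of positions. So the sequence $(B^z_1(m,1))_m$ has the law of $(U_1(m-1,1)/(1-z))_m$. By Proposition 3.1 and the law of large numbers,

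$$B^z_1(m,1)/m\to1/(1-z)\quad\text{almost surely}.$$

In the same way $B^z_1(1,m)/m\to1/z$.

Let $x$ tend to infinity along a subsequence of $\Gamma^z_1$, with $x/|x|\to(s,t)$. Put $\zeta=\sqrt t/(\sqrt s+\sqrt t)$. Suppose that $s>0$. Fix $0<\varepsilon<s$, and let $m=\lfloor\varepsilon|x|\rfloor$. Lemma 2.1 gives

$$T_1(x)=B^z_1(x)+w_1(x)\ge B^z_1(m,1)+L((m,1),x).$$

By (9), it follows that $h(s,t)\ge\varepsilon/(1-z)+h(s-\varepsilon,t)$. Letting $\varepsilon\to0$, we get

$$\frac1{1-\zeta}=\frac{\partial h}{\partial s}(s,t)\ge\frac1{1-z}.$$

Hence $\zeta\ge z$, and this also holds when $s=0$. The same argument with the first column gives $\zeta\le z$. ∎

### 4.2. Passing from one line to the next

**Lemma 4.2.** *Almost surely, every line is aligned.*

*Proof.* Suppose that line $k$ is almost surely aligned. By (c), we have $Z_k=z_k^*$ along $\Gamma^{z_k^*}_{k+1}$. This path therefore has direction $z_k^*$.

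The variable $z_k^*$ is uniform on $(0,1)$ and independent of $P_{k+1},P_{k+2},\dots$, which determine all the paths $\Gamma^z_{k+1}$. By Fubini's theorem, almost surely $\Gamma^z_{k+1}$ has direction $z$ for almost every $z$. Lemma 2.5 shows that line $k+1$ is aligned. Lemma 4.1 starts the induction. ∎

### 4.3. Proof of Theorems 1.1 and 1.3

By Lemma 4.2 and Proposition 2.6, almost surely the sliding paths of every layer have the properties stated in Theorem 1.1, and

$$\mathcal P(T_k)=P_k\qquad\text{for all }k.$$

The claim about the tree containing $\mathbf 1$ is (c). Formula (5) is now the definition of $w_1$.

Directions and heights are measurable functions of $T_1$. So all these conclusions are statements about the law of $T_1$, and they hold for any corner growth tableau. We have also shown that the maps

$$w\mapsto(\mathcal P(T_k))_{k\ge1}\qquad\text{and}\qquad(P_m)_{m\ge1}\mapsto w_1$$

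carry the two laws to each other and are almost surely mutually inverse. ∎

## 5. The deep layers

We keep the lines of Proposition 3.1. We first show that every layer is a Markov growth process, and then let $k\to\infty$.

### 5.1. A Gibbs property

**Lemma 5.1.** *For all $k$ and $n$, the vector $(w_k(x))_{|x|\le n}$ has a density on the positive orthant of the form*

$$\exp\Bigl(-\sum_{|x|\le n}w_k(x)\Bigr)\,F\bigl((T_k(x))_{|x|=n}\bigr).$$

*Proof.* For $k=1$ take $F=1$. We deduce the case $(k+1,n)$ from the case $(k,n+1)$. Write $T,w$ for layer $k$ and $T',w'$ for layer $k+1$. Put $m(y)=\min\{T(y+e_1),T(y+e_2)\}$.

As new coordinates, take the values of $T$ on level $n+1$ and the values of $w'$ on the levels up to $n$. By (1) and the identity $T=m-w'$, this change of variables is a composition of two triangular piecewise-linear bijections with Jacobian $\pm1$.

The condition $w>0$ is equivalent to $w'>0$ together with $T(\mathbf 1)>0$. By Lemma 2.1,

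$$T(\mathbf 1)=\min_{|y|=n}\bigl(m(y)-T'(y)\bigr).$$

We also have

$$\sum_{|x|\le n+1}w(x)-\sum_{|x|\le n}w'(x)=\sum_{|x|=n+1}T(x)-\sum_{|y|=n}m(y).$$

To check this, pair the maximum in (1) at $y+\mathbf 1$ with the minimum in (2) at $y$, for each $|y|\le n-1$. Their sum is $T(y+e_1)+T(y+e_2)$. Together with the terms from the first row and column, these pairs count each entry of level at most $n$ twice.

In the new coordinates the density is therefore $\exp(-\sum w')$ times a function of $T$ on level $n+1$ and of $T'$ on level $n$. Integrating out $T$ on level $n+1$ completes the induction. ∎

### 5.2. The Markov property

Let $\lambda(s)=\{x:T_k(x)\le s\}$.

**Proposition 5.2.** *There are numbers $H_k(\lambda)\ge0$ with $H_k(\varnothing)=1$ and*

$$\sum_{\nu:\ \lambda\nearrow\nu}H_k(\nu)=(c(\lambda)+k-1)\,H_k(\lambda)\tag{10}$$

*that have the following property. The probability that, up to time $t$, the diagram follows a given chain from $\varnothing$ to $\lambda$, with jump times in $dt_1,\dots,dt_r$, is*

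$$\exp\Bigl(-\int_0^t\bigl(c(\lambda(s))+k-1\bigr)\,ds\Bigr)\,H_k(\lambda)\,dt_1\cdots dt_r.\tag{11}$$

*In particular, $\lambda(\cdot)$ is a Markov chain with jump rates $H_k(\nu)/H_k(\lambda)$.*

*Proof.* Apply Lemma 5.1 with $n$ larger than every level in $\lambda$, using the entries of $T_k$ as coordinates. The weight $w_k(x)$ is the length of time during which $x$ can be added to the diagram. On the event in question, $\sum_{|x|\le n}w_k(x)$ is thus $\int_0^tc(\lambda(s))\,ds$ plus a function of $t$, $\lambda$ and the entries outside $\lambda$. Integrating out those entries gives a density of the form

$$\exp\Bigl(-\int_0^tc(\lambda(s))\,ds\Bigr)\,\Phi_t(\lambda).$$

The event $T_k(\mathbf 1)>s$ says that $P_k$ has no point of height at most $s$, and it has probability $e^{-ks}$. Given this event, lowering all points of $P_k$ by $s$ restores the law of the lines, and it lowers all entries of $T_k$ by $s$. Since $c(\varnothing)=1$, we get

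$$e^{-s}\,\Phi_{t+s}(\lambda)=e^{-ks}\,\Phi_t(\lambda).$$

Hence $\Phi_t(\lambda)=e^{-(k-1)t}H_k(\lambda)$ for some constants $H_k(\lambda)$, which is (11).

Comparing (11) at times $t$ and $t+\delta$, to first order in $\delta$, gives (10). The resulting chain does not explode, because its total jump rate is at most $|\lambda|+k$. ∎

### 5.3. Proof of Theorem 1.4

*Exponential weights.* Put $h_k(\lambda)=k^{-|\lambda|}H_k(\lambda)$. By (10), these numbers are bounded in $k$ for each $\lambda$. Every subsequential limit $h_\infty$ satisfies

$$h_\infty(\varnothing)=1,\qquad h_\infty(\lambda)=\sum_{\nu:\ \lambda\nearrow\nu}h_\infty(\nu).$$

We use Thoma's theorem [Thoma (1964), Vershik and Kerov (1981)]. It says that a nonnegative solution of these equations is a mixture of the specializations $s_\lambda(\alpha,\beta)$ of the Schur functions given by

$$\sum_{M\ge0}s_{(M)}u^M=e^{(1-\sum\alpha_i-\sum\beta_i)u}\prod_i\frac{1+\beta_iu}{1-\alpha_iu}.$$

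Here $\alpha$ and $\beta$ are nonincreasing nonnegative sequences with total sum at most $1$. One has $s_{(M)}\ge\alpha_1^M$ and $s_{(1^M)}\ge\beta_1^M$, and the case $\alpha=\beta=0$ gives $f^\lambda/|\lambda|!$.

By (11), as $\varepsilon\to0$,

$$\operatorname{Prob}(T_k(M,1)\le\varepsilon)\ge(1-o(1))\,H_k((M))\,\frac{\varepsilon^M}{M!}.$$

This event requires an $(M,1)$-array in $(P_k,P_{k+1},\dots)$ of cost at most $\varepsilon$. The expected number of such arrays is

$$k(k+1)\cdots(k+M-1)\,\frac{\varepsilon^M}{(M!)^2}.$$

It follows that $h_\infty((M))\le1/M!$ for all $M$. By symmetry, $h_\infty((1^M))\le1/M!$. So the mixture is concentrated at $\alpha=\beta=0$, and $h_k(\lambda)\to f^\lambda/|\lambda|!$.

For the rescaled tableau $kT_k$, the density (11) therefore converges to $e^{-t}f^\lambda/|\lambda|!$. This is the corresponding density for the Plancherel tableau. By Scheffé's lemma, the growth processes converge in total variation on every bounded time interval. Hence the finite-dimensional distributions of $kT_k$ converge to those of the Plancherel tableau.

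*Identification of the limit.* After the heights are multiplied by $k$, the lines $P_k,P_{k+1},\dots$ converge in distribution to independent Poisson processes of intensity $1$. Lemma 3.2 now gives the following fact.

**Corollary 5.3.** *If the lines are independent Poisson processes of intensity $1$, then $T_1$ is a Plancherel tableau.*

*General weights.* Take the triangular system of the weights, and multiply its heights by $k$. For fixed $m$, line $k+m-1$ consists of $k+m-1$ equally spaced points with independent heights. Each height is at most $s$ with probability $(1+o(1))s/k$. The lines $k,k+1,\dots$ thus converge to independent Poisson processes of intensity $1$. Lemma 3.2 and Corollary 5.3 finish the proof. ∎

## 6. Proof of Theorem 1.5

Now let the lines be independent Poisson processes of intensity $1$, and let $a$ be the Plancherel scale. By Corollary 5.3 and Lemma 2.3, each $T_k$ is a Plancherel tableau, and $R$ acts on it by shifting the lines. In particular, $R$ preserves its law.

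We will show that line $1$ is almost surely aligned. The same then holds for every line, and the theorem follows from Proposition 2.6 exactly as in Section 4.3.

### 6.1. Distant labels do not remember the order of growth

Let $\lambda(t)$ be the growth process of $T_1$. Let $Q_t$ be the standard tableau that records the order of its jumps up to time $t$, and let $Q$ be the infinite standard tableau that records all of them.

**Lemma 6.1.** *Let $S$ be a standard tableau of shape $\lambda$, and let $\varphi$ be a bounded measurable function of $(Z_1(x))_{x\notin\lambda}$. Then*

$$\mathbb E[\varphi;\ Q_t=S]=\frac1{f^\lambda}\,\mathbb E[\varphi;\ \lambda(t)=\lambda].$$

*Proof.* It suffices to treat continuous functions of finitely many coordinates.

Consider first layer $k$ of the system of Section 4, with heights multiplied by $k$. There, by Proposition 2.6, $Z_k(x)$ is the direction of the sliding path from $x$. For $x\notin\lambda$ it is therefore a function of the entries outside $\lambda$. By Proposition 5.2, these entries are conditionally independent of $Q_t$ given $\lambda(t)=\lambda$. So the identity holds for that layer, with $1/f^\lambda$ replaced by $\operatorname{Prob}(Q_t=S\mid\lambda(t)=\lambda)$.

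By Section 5.3, this conditional probability tends to $1/f^\lambda$ as $k\to\infty$. By Lemma 3.2, the entries and the labels converge jointly in distribution. The two events depend on finitely many entries, and their boundaries have probability zero in the limit. We may therefore pass to the limit. ∎

### 6.2. Alignment

By Theorem 1.1 of Romik and Śniady (2015), the sliding path of $T_1$ from $\mathbf 1$ almost surely has a direction $\xi$. This variable is a function of $Q$, and it is uniform on $(0,1)$ by our choice of scale.

By (c), that path is $\Gamma^{z_1^*}_2$, where $z_1^*$ is uniform and independent of the lines $P_2,P_3,\dots$. So, almost surely, $\Gamma^z_2$ has a direction for almost every $z$. The lines are i.i.d., so the same holds for $\Gamma^z_1$. Call its direction $\theta(z)$, and define the random distribution function

$$G(u)=\operatorname{Leb}\{z:\theta(z)\le u\}.$$

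Then

$$\mathbb E\,G(u)=\operatorname{Prob}(\xi\le u)=u,\qquad0\le u\le1.\tag{12}$$

Let $(x_n)$ be any sequence of boxes with $|x_n|\to\infty$ and $a(x_n)\to u$. By (8), we eventually have $Z_1(x_n)>z$ if $\theta(z)<u$, and $Z_1(x_n)<z$ if $\theta(z)>u$. Therefore

$$G(u-)\le\liminf Z_1(x_n)\le\limsup Z_1(x_n)\le G(u).\tag{13}$$

We claim that $G$ is independent of $Q$. For fixed $u$, equation (12) gives $G(u-)=G(u)$ almost surely. By (13), $G(u)$ is then the almost sure limit of $Z_1$ along a deterministic sequence of boxes. So, for every $\lambda$, the function $G$ is determined by $(Z_1(x))_{x\notin\lambda}$.

Let $\varphi(G)$ be bounded and measurable, and let $S$ be a standard tableau of shape $\mu$. Summing the identity of Lemma 6.1 over all standard tableaux that extend $S$, we obtain

$$\mathbb E[\varphi(G);\ Q_t\text{ extends }S]=\mathbb E\Bigl[\varphi(G)\,\frac{f^{\lambda(t)/\mu}}{f^{\lambda(t)}}\Bigr].$$

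The ratio is at most $1$. By the ergodicity of Plancherel measure [Vershik and Kerov (1981)], it tends in probability to $f^\mu/|\mu|!$, which is the probability that $Q$ extends $S$. Letting $t\to\infty$ proves the claim.

Now apply (13) along the sliding path from $\mathbf 1$, on which $Z_1=z_1^*$. This gives $G(\xi-)\le z_1^*\le G(\xi)$. The variable $\xi$ is uniform and independent of $G$, so $z_1^*=G(\xi)$ almost surely. Since $z_1^*$ is also uniform, (12) yields

$$\frac13=\mathbb E\,(z_1^*)^2=\int_0^1\mathbb E\,G(u)^2\,du=\frac13+\int_0^1\operatorname{Var}G(u)\,du.$$

Thus $G(u)=u$ almost surely for almost every $u$. By monotonicity, almost surely this holds for all $u$. Now (13) says that $Z_1(x_n)\to u$ whenever $|x_n|\to\infty$ and $a(x_n)\to u$. Hence line $1$ is aligned. ∎

## 7. Second class particles

### 7.1. The particle system of a layer

Rost's mapping turns a growing Young diagram into a system of particles on a line, each jumping one step to the right when the site there is empty. Following Ferrari and Pimentel (2005), one contracts a distinguished hole–particle pair into a second class particle.

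Romik and Śniady (2015, Proposition 7.1) observed that, for any growth sequence, this particle follows the sliding path from $\mathbf 1$. If $(M,N)$ is the last box of that path filled by time $t$, then the particle is at $M-N$. Applied to layer $k$ of the corner growth tableau, this defines $X_k(t)$ for $t\ge T_k(\mathbf 1)$.

By Proposition 5.2, the underlying particle system is Markov. For $k=1$ it is the TASEP, and for larger $k$ it is a Doob transform of the TASEP. By Section 5.3, after time is slowed down by the factor $k$, these systems converge to the continuous-time version of the Plancherel-TASEP of Romik and Śniady.

### 7.2. Proof of Corollary 1.2

We first show that, almost surely and for every $k$,

$$T_k(x)/h(x)\to1\quad\text{as }|x|\to\infty\text{ with }a(x)\text{ in a compact subset of }(0,1).\tag{14}$$

For $k=1$ this follows from (9). Assume it for $k$. Along any sliding path of $T_k$ we have $T_{k+1}(x)=T_k(x^+)-\gamma_k(x)$, and the gap is bounded. So $T_{k+1}/h\to1$ along these paths, whose directions are dense in $(0,1)$.

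Fix a compact subset of $(0,1)$ and $\varepsilon>0$. We can choose finitely many of these paths so that every distant box $x$ with $a(x)$ in the subset satisfies $y\le x\le y'$ for two boxes $y,y'$ on one of them, with

$$h(y)\ge(1-\varepsilon)h(x),\qquad h(y')\le(1+\varepsilon)h(x).$$

Since $T_{k+1}$ is increasing, (14) follows for $k+1$.

The sliding path of $T_k$ from $\mathbf 1$ has direction $z_k^*$. If $x=(M,N)$ is its last box filled by time $t$, then $T_k(x)\le t<T_k(x^+)$. By (14),

$$\frac{X_k(t)}t=(1+o(1))\,\frac{M-N}{(\sqrt M+\sqrt N)^2}=(1+o(1))\,(1-2a(x))\ \longrightarrow\ 1-2z_k^*.$$

The variables $z_k^*$ are the positions of the lowest points of independent homogeneous Poisson processes. They are therefore independent and uniform on $(0,1)$. ∎

## 8. Additional directions

### 8.1. The crossover

For large $k$, the sliding path of layer $k$ is described by the Plancherel scale at any fixed large distance from the corner, and by the scale (3) at infinity. In both regimes its direction is the position of the lowest point of the first line. We expect it to follow a deterministic curve between the two regimes, at distances of order $k$. We have not proved this.

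### 8.2. Other weights

Section 2 is deterministic, and Theorem 1.4 holds for a wide class of weights. Theorems 1.1 and 1.3, however, depend on the exponential law through Lemma 3.3. We do not know whether the directions and heights of the trees determine the weights for other distributions.

### 8.3. Two codings of the Plancherel tableau

The Plancherel tableau now has two descriptions by independent variables. One is the RSK input, which is shifted by jeu de taquin. The other is the sequence of Poisson lines, which is shifted by rowmotion. It would be interesting to find a direct rule that converts one into the other.
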